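\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact threshold for resonant superfluidity in the dilute Rabi-coupled spin-dependent Fermi-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the attractive Fermi-Hubbard model with one immobile component and an on-site Rabi coupling $\Omega$. We treat the resonant window, where $\Omega$ differs from the attraction $U$ by an amount of the order of the hopping $t$ and the effective XXZ description fails. For fixed large $U/t$ we determine the low-density ground state of the infinite chain rigorously. Below a critical coupling $\Omega_c=U-3t/2+O(t^2/U)$, which we obtain in closed form, it is a Tonks-Girardeau gas of pairs at momentum $\pi$. The pair hopping stays of order $t$ however large $U$ is. Above $\Omega_c$ the pair fraction vanishes in the dilute limit. In dimensions $d=2,3$ we prove, for $U-\Omega\ge 8dt$ within the window, that the pairs are phase coherent over distances much larger than their spacing. The main tool is a sum-of-squares identity which excludes bound clusters of every size.
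\end{abstract}
\maketitle

\section{Introduction}

Ultracold two-component Fermi gases allow the mechanisms of pairing to be tested one parameter at a time \cite{Giorgini}. In an optical lattice they realize the attractive Fermi-Hubbard model (FHM) \cite{Mitra}, and a state-dependent lattice gives the components different hoppings. Such an imbalance works against the superfluid. It favors charge-density waves \cite{Cazalilla} and binds trimers in one dimension \cite{Orso}. In the Falicov-Kimball limit \cite{FK}, where one component is immobile, it removes pair coherence altogether.

The model with an added Rabi coupling $\Omega$ was introduced by Liu, Wilczek, and Zoller \cite{Liu}. Using the density matrix renormalization group, Mikkelsen, Kaneko, Kagamihara, and Danshita \cite{MKKD} found that this coupling restores superfluid correlations in the Falicov-Kimball chain, at pair momentum $\pi$, when $\Omega$ lies slightly below the attraction $U$. They explained the effect with a second-order XXZ model. Its couplings diverge at $\Omega=U$, and it is uncontrolled when $U-\Omega$ is a few times the hopping $t$, which is where the effect is strongest. It thus leaves open where the superfluid ends, how large the enhancement can be, and whether the pairs are stable against larger clusters there. Higher dimensions were also left open. We know of no later work that settles these questions.

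Bound pairs and partially paired phases have been studied in the related anyon-Hubbard chain, numerically and through few-body calculations \cite{Greschner,Zhang,Tesfaye}. Yang's $\eta$-pairing states \cite{Yang} also have pair momentum $\pi$, but they are excited states of the FHM. On the rigorous side, the dilute limit is understood for elementary bosons in one dimension \cite{ARS}. A recent preprint gives a proof of pairing order in the strongly attractive FHM at half filling \cite{Mishra}. That proof uses the positivity provided by two identical, separately conserved components, which is lost here.

In this paper we answer the above questions at low density, for the full model at finite $U$ and in infinite volume, without expanding in $t/(U-\Omega)$. In one dimension we find the exact critical Rabi coupling, the equation of state, and the limiting pair correlation function. In two and three dimensions we prove pair coherence far beyond the interparticle distance.

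Section \ref{sec:model} defines the model and its resonant part. Sections \ref{sec:corr} and \ref{sec:pair} introduce the observables and solve the two-body problem. We state the main theorems in section \ref{sec:main} and derive them from an operator inequality in sections \ref{sec:sos} and \ref{sec:coh}. Section \ref{sec:half} adds an exact relation at half filling, and section \ref{sec:concl} concludes. The appendices contain the longer proofs.

\section{Model}
\label{sec:model}

We take the case on which Ref.~\cite{MKKD} concentrates, with zero detuning and an immobile second component, on the lattice $\mathbb Z^d$:
\begin{equation}
H=-t\sum_{j\sim k}c^\dagger_{1,j}c_{1,k}+\frac{\Omega}{2}\sum_j\big(c^\dagger_{1,j}c_{2,j}+c^\dagger_{2,j}c_{1,j}\big)-U\sum_j n_{1,j}n_{2,j}.
\end{equation}
Here $t,\Omega,U>0$, and $j\sim k$ runs over ordered pairs of nearest neighbors. Only the total particle number $N$ is conserved. We write $z=2d$, $Q=(\pi,\dots,\pi)$, $s_j=e^{iQ\cdot j}$, and $|X|^2=X^\dagger X$.

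\subsection{Rotated frame and resonant Hamiltonian}

With $c_\pm=(c_1\pm c_2)/\sqrt2$, the on-site eigenstates are $|0\rangle$, $|1\rangle=c_-^\dagger|0\rangle$, $|2\rangle=c_+^\dagger c_-^\dagger|0\rangle$, and $|+\rangle=c_+^\dagger|0\rangle$. Their energies are $0$, $-\Omega/2$, $-U$, and $\Omega/2$. We define
\begin{equation}
e_j=|0\rangle\langle0|_j,\quad v_j=|0\rangle\langle1|_j,\quad b_j=|0\rangle\langle2|_j,\quad n_j^+=|+\rangle\langle+|_j,\quad g_j=\sum_{k:\,k\sim j}v_k .
\end{equation}
The $v_j$ on different sites anticommute, and $b_j=c_{1,j}c_{2,j}$. We also set $N_+=\sum_jn_j^+$ and $e_I=\prod_{j\in I}e_j$. The distance from resonance is parametrized by $x>0$ through
\begin{equation}
U-\Omega=t\,(1/x-dx).
\label{eq:x}
\end{equation}
For $\mu_0=-(\Omega+t/x)/2$ we then have
\begin{align}
H-\mu_0N&=\frac t2H_{\rm res}+\Big(\Omega+\frac{t}{2x}\Big)N_++T_+,\label{eq:split}\\
H_{\rm res}&=\sum_j\Big(\frac1x|v_j|^2+zx|b_j|^2\Big)-\sum_{j\sim k}(v_j+v_j^\dagger b_j)^\dagger(v_k+v_k^\dagger b_k),
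\end{align}
where $T_+$ collects the hopping terms that involve $|+\rangle$. The Hamiltonian $H_{\rm res}$ retains the pair breaking $|20\rangle\leftrightarrow|11\rangle$, which the XXZ model eliminates. On a chain its bond term is
\begin{equation}
-|10\rangle\langle01|+|12\rangle\langle21|+|11\rangle\big(\langle20|-\langle02|\big)+{\rm H.c.}
\label{eq:bond}
\end{equation}
Apart from Bose enhancement factors, this is the constrained anyon-Hubbard model at statistical angle $\pi$ \cite{Greschner}.

\section{Results}

Inequalities between lattice sums are meant for states with finitely many particles and, per site, for translation-invariant states. The symbols $c,C$ denote positive constants that may change from line to line.

\subsection{Correlation functions and the dilute limit}
\label{sec:corr}

A ground state at density $n$ is a translation- and gauge-invariant state of the infinite lattice with the lowest energy per site, $\mathcal E(n)$, at that density. This includes all thermodynamic limits of translation-averaged finite-volume ground states. We set $\nu=n/2$ and study $P(r)=\langle b_0^\dagger b_r\rangle$ and the pair fraction $n_{\rm pair}=P(0)/\nu$. The limit $n\to0$ is taken at fixed $t,U,\Omega$.

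Let $\rho_{\rm TG}(X)$ be the one-body density matrix of impenetrable bosons on the line at unit density, the Tonks-Girardeau gas \cite{Girardeau,Lenard}. It obeys $\rho_{\rm TG}(0)=1$ and $\rho_{\rm TG}(X)\simeq0.521\,X^{-1/2}$ at large $X$ \cite{Vaidya}. The density correlations of this gas decay as $X^{-2}$. In the convention of Ref.~\cite{MKKD} it has $\kappa_\rho=2$, and its superfluid quasi-order is dominant.

\subsection{Exact pair state and critical Rabi coupling}
\label{sec:pair}

The lowest one-particle energy is $E_1=-dt-\sqrt{d^2t^2+\Omega^2/4}$. Consider a two-particle state $\sum\phi_{\sigma\sigma'}(k)c^\dagger_{\sigma,k}c^\dagger_{\sigma',Q+q-k}|0\rangle$ of energy $-E$. Let $\zeta\pm\xi$ be the values of $-2t\sum_i\cos k_i$ at the two momenta. The Schr\"odinger equation is
\begin{align}
&(E+2\zeta)\phi_{11}=E\phi_{22}=-\tfrac\Omega2(\phi_{12}+\phi_{21}),\nonumber\\
&(E+\zeta+\xi)\phi_{12}+\tfrac\Omega2(\phi_{11}+\phi_{22})=\gamma,\qquad
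(E+\zeta-\xi)\phi_{21}+\tfrac\Omega2(\phi_{11}+\phi_{22})=-\gamma,
\end{align}
where $\gamma=\frac U2\int_k(\phi_{12}-\phi_{21})$ and $\int_k$ is the Brillouin-zone average. Eliminating $\phi$ gives
\begin{equation}
\frac1U=\int_k\left[E+\zeta-\frac{\xi^2E(E+2\zeta)}{(E+\zeta)(E^2-\Omega^2+2E\zeta)}\right]^{-1}.
\label{eq:gap}
\end{equation}
We write the lowest solution as $-E=E_2+t_{\rm p}q^2+O(q^4)$, which defines the pair energy $E_2$ and the pair hopping $t_{\rm p}$. The probability that the two atoms share a site is $Z=-\partial E_2/\partial U$.

For $d=1$ and $q=0$ we have $\zeta=0$, and Eq.~\eqref{eq:gap} becomes $U^2=E^2[1-4t^2/(E^2-\Omega^2)]$. Hence
\begin{equation}
E_2=-\tfrac12\Big[\sqrt{(U+\Omega)^2+4t^2}+\sqrt{(U-\Omega)^2+4t^2}\Big].
\end{equation}
The binding energy per atom, $\Delta=E_1-E_2/2$, increases with $U$. It vanishes when $E^2-\Omega^2=4tE$, that is, when $U^2=E^2-tE$. Thus $\Delta>0$ precisely for $\Omega<\Omega_c$, where
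\begin{equation}
\Omega_c^2=U^2-\tfrac32t^2-3t\sqrt{U^2+t^2/4}.
\label{eq:Oc}
\end{equation}
We call the inverse function $U_c(\Omega)$. The difference $U-\Omega_c$ exceeds $3t/2$ and tends to this value at large $U$. In particular, $\Omega\le\Omega_c$ implies $x<1/2$.

To find $t_{\rm p}$ in the resonant window, put $E=\Omega+at$. Equation~\eqref{eq:gap} becomes
$U-\Omega=at-\int_k\xi^2/[2(at+\zeta)]+O(t^2/U)$,
with $\zeta=2t\sin(q/2)\cos k$ and $\xi=2t\cos(q/2)\sin k$ after a shift of $k$. Expanding in $q$ yields
\begin{equation}
t_{\rm p}=\frac t4\,\frac{x(1-x^2)}{1+x^2}+O(t^2/U),\qquad Z=\frac1{1+x^2}+O(t/U).
\label{eq:tp}
\end{equation}

\subsection{Ground-state phase diagram at low density}
\label{sec:main}

The two-body solution need not govern the many-body system, since trimers or droplets could have a lower energy per atom. Our main result is that in one dimension it does so all the way to $\Omega_c$.

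\begin{theorem}
Let $d=1$ and fix $R\ge2$. There is a number $U_0(R)$ such that the following hold for all $U\ge U_0t$ and $\Omega\ge U-Rt$.

(a) For every $N$, each $N$-particle state has energy at least $N\min(E_1,E_2/2)$.

(b) If $\Omega<\Omega_c$, then as $n\to0$, for any choice of ground states,
\begin{align}
\mathcal E(n)&=E_2\nu+\frac{\pi^2}{3}t_{\rm p}\nu^3+o(\nu^3),\label{eq:eos}\\
P(r)&=(-1)^rZ\nu\,\big[\rho_{\rm TG}(\nu r)+o(1)\big].\label{eq:PTG}
\end{align}
The error in Eq.~\eqref{eq:PTG} is uniform for $\nu r$ in any bounded interval.

(c) If $\Omega>\Omega_c$, then for every $n\le1$ and all $r$,
\begin{equation}
|P(r)|\le\frac{\pi^2t\,n^3}{3\,[U_c(\Omega)-U]}.
\end{equation}
\end{theorem}

\begin{theorem}
Let $d=2$ or $3$ and fix $R\ge8d$. For $U\ge U_0(R)t$ and $8dt\le U-\Omega\le Rt$, each $N$-particle state has energy at least $NE_2/2$. At small $n$ every ground state satisfies
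\begin{equation}
\left|\frac{s_rP(r)}{Z\nu}-1\right|\le\frac{1+|r|}{\ell_{\rm coh}(n)}\quad\text{for all }r.
\label{eq:coh}
\end{equation}
Here $\ell_{\rm coh}\ge cn^{-1/2}$ for $d=3$, and $n^{1/2}\ell_{\rm coh}\to\infty$ as $n\to0$ for $d=2$. In both cases the number of pairs in a coherence volume diverges.
\end{theorem}

Equation~\eqref{eq:Oc} is therefore the exact low-density end point of the boundary drawn schematically in Ref.~\cite{MKKD}. Across it the limiting pair fraction jumps from $Z$, which tends to $4/5$ at large $U$, to zero. The formula gives $\Omega_c=28.43t$ at $U=30t$ and $2.90t$ at $U=5t$. Dominant pairing was reported in Ref.~\cite{MKKD} just below these values, at $28t$ and $2.8t$. This comparison is only indicative, because we have not evaluated $U_0$.

Equations~\eqref{eq:tp} and \eqref{eq:eos} also fix the height of the resonance. For $t\ll U-\Omega\ll U$ we recover the second-order value $t_{\rm p}\simeq t^2/[4(U-\Omega)]$ of Ref.~\cite{MKKD}. Its divergence is replaced at large $U$ by a maximum at $x^2=\sqrt5-2$:
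\begin{equation}
t_{\rm p}^{\max}\simeq0.0751\,t\qquad\text{at}\qquad U-\Omega\simeq1.572\,t .
\end{equation}
The maximum lies just inside the paired region and does not depend on $U$. With two mobile components the pair hopping is only $2t^2/U$.

\subsection{Sum-of-squares form and many-body stability}
\label{sec:sos}

We introduce a dressed fermion operator and two extended states,
\begin{equation}
\tilde v_j=v_j+x\,g_j^\dagger b_j,\qquad
\Phi_1=\sum_jv_j^\dagger|0\rangle,\qquad
\Phi_2=\sum_js_j\phi_j^\dagger|0\rangle,\quad \phi_j^\dagger=b_j^\dagger-\frac x2v_j^\dagger g_j^\dagger .
\end{equation}
The pair state $\Phi_2$ has squared norm $1+dx^2$ per site and obeys $\tilde v_j\Phi_2=0$. Completing a square with a pair annihilator is in the spirit of operator methods for point interactions \cite{Dimock,Moser}. With the present choice and the adjacency matrix $A$, we obtain the finite-range identity
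\begin{align}
H_{\rm res}={}&\sum_{j,k}\tilde v_j^\dagger(x^{-1}-A)_{jk}\tilde v_k+x\sum_j|g_jb_j|^2\nonumber\\
&+\sum_{j\sim k}\Big[x|b_jb_k|^2+x|b_j|^2n_k^++(v_kb_j)^\dagger v_jb_k-x^2(g_kb_j)^\dagger g_jb_k\Big].
\label{eq:sos}
\end{align}
To verify it, expand the first term. The cross term containing $x^{-1}$ is the pair-breaking part $\sum_jv_j^\dagger g_j^\dagger b_j$ of $H_{\rm res}$. The cross term containing $A$ is proportional to $\sum_j(g_j^\dagger)^2b_j$, which vanishes by the Pauli principle. For the remaining terms use $\{g_j,g_j^\dagger\}=\sum_{k:\,k\sim j}(1-|b_k|^2-n_k^+)$, and $\{g_j,g_k^\dagger\}=0$ for neighbors $j,k$.

The first term is nonnegative for $x\le1/z$. The two terms without a definite sign act only on three or more particles. We control them in terms of
\begin{equation}
D_j=n_j^++\sum_{k:\,k\sim j}\big(|\tilde v_j-\tilde v_k|^2+|b_j+b_k|^2\big),
\end{equation}
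which annihilates the vacuum, $\Phi_1$, and $\Phi_2$.

We say that an inequality holds \emph{in local form} if, after terms are shifted by lattice translations, the difference of its sides is a translation-invariant sum of nonnegative local terms. These terms must conserve $N$, annihilate the vacuum and $\Phi_2$, and have norms that decay exponentially with their range.

\begin{proposition}
Fix $x_0>0$. Let $x_0\le x\le1/2$ if $d=1$, and $x_0\le x\le1/(8d)$ if $d=2,3$. Then
\begin{equation}
H_{\rm res}+CN_+\ge\sum_j\big(cD_j+\lambda|\tilde v_j|^2\big),
\end{equation}
with $c,C$ depending only on $x_0$. For $d=1$ this holds in local form with $\lambda=1/x-2$. For $d=2,3$ it holds with $\lambda=c$.
\end{proposition}

\begin{proposition}
Assume the conditions of Theorem 1 with $\Omega\le\Omega_c$, or those of Theorem 2. There is a translation-invariant, number-conserving, quasilocal unitary $W$ which maps $\Phi_2$ to the exact pair state and satisfies
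\begin{equation}
K\equiv W^\dagger\big(H-\tfrac12E_2N\big)W\ge\sum_j\big(ctD_j+\Delta'|\tilde v_j|^2\big).
\label{eq:K}
\end{equation}
For $d=1$ this holds in local form with $\Delta'=\Delta$. For $d=2,3$ it holds with $\Delta'=ct$. Moreover, $K\le CU\sum_j(D_j+|\tilde v_j|^2)$.
\end{proposition}

The proofs are in appendices \ref{app:A} and \ref{app:B}. Equation~\eqref{eq:K} gives the energy bound in Theorem 2, and Theorem 1(a) for $\Omega\le\Omega_c$.

For $\Omega>\Omega_c$ we apply it at the attraction $U_c(\Omega)>U$, where $E_2=2E_1$. At the actual $U$ this gives
\begin{equation}
H-E_1N\ge(U_c-U)\sum_j|b_j|^2,
\end{equation}
which completes (a). The lower band lies below $E_1+tk^2$ and the interaction is attractive. The Fermi sea in that band therefore gives $\mathcal E(n)\le E_1n+\pi^2tn^3/3$. Since $|P(r)|\le P(0)$, part (c) follows.

\subsection{Pair coherence as a function of the density}
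\label{sec:coh}

We now assume the conditions of Theorem 1(b) or Theorem 2. Constants here may depend on $t,U,\Omega$, but not on $n$. As for dilute bosons \cite{LS}, coherence follows from the smallness of the excess energy $\mathcal E_*=\mathcal E(n)-E_2\nu$. We claim that
\begin{equation}
\mathcal E_*\le\frac{\pi^2}3t_{\rm p}\nu^3+o(\nu^3)\quad(d=1),\qquad
\mathcal E_*=o(\nu^2)\quad(d=2),\qquad
\mathcal E_*\le C\nu^2\quad(d=3).
\label{eq:upper}
\end{equation}

For $d=3$, use the phase average of the trial state $W\exp[\vartheta\sum_js_j(\phi_j^\dagger-\phi_j)]|0\rangle$. Its density is of order $\vartheta^2$. The operators squared in $D_j+|\tilde v_j|^2$ annihilate the zeroth and first orders in $\vartheta$, so its excess energy is $O(\vartheta^4)$.

For $d\le2$, place a fixed number $M$ of pairs in a cube of side $L\to\infty$. Near $Q$ the pair band is isolated and analytic, with an exponentially decaying relative wave function (appendix \ref{app:B}). For smooth $f$ supported inside the unit cube, let $\mathcal A^\dagger(f)$ create a wave packet in this band with envelope $L^{-d/2}f(j/L)$. Cutting the packet off outside a slightly enlarged support changes it by less than any power of $1/L$, and
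\begin{equation}
L^2(H-E_2)\mathcal A^\dagger(f)|0\rangle=\mathcal A^\dagger(-t_{\rm p}\nabla^2f)|0\rangle+o(1).
\end{equation}
Packets with disjoint supports do not interact. Overlaps of products of packets tend to those of bosons, because fermion exchange between two pairs contributes $O(L^{-d})$.

Linear combinations of such products approximate, in kinetic energy, any $M$-boson wave function that vanishes near the walls and near collisions. The infimum of $-\sum\nabla^2$ over these functions is $\pi^2\sum_{m\le M}m^2$ for $d=1$. For $d=2$ it is $2\pi^2M$, since the collision set has zero capacity. We tile the lattice with such cubes, average over translations, and mix with the vacuum to adjust the density. Taking $\nu\to0$ and then $M\to\infty$ proves Eq.~\eqref{eq:upper}.

Given a ground state, define $\langle O\rangle_*=\langle WOW^\dagger\rangle$ and $\|O\|_*^2=\langle|O|^2\rangle_*$. By Eq.~\eqref{eq:K}, the operators $\tilde v_j$, $n_j^+$, and $b_j+b_k$ for neighbors $j,k$ all have norm $O(\sqrt{\mathcal E_*})$. So does $(1-e_k)b_j=(1-e_k)(b_j+b_k)$. Hence $\|v_j\|_*=x\sqrt z\,\|b_j\|_*+O(\sqrt{\mathcal E_*})$. Counting particles, and summing along a lattice path, gives
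\begin{equation}
\|b_j\|_*=\sqrt{\frac{\nu}{1+dx^2}}+O(\sqrt{\mathcal E_*}),\qquad
\|b_0-s_rb_r\|_*\le C|r|\sqrt{\mathcal E_*}.
\label{eq:bnorm}
\end{equation}

Let $O$ be quasilocal around $j$ and lower $N$ by two. Subtract from each local piece of $O$ the multiple of $b_j$ that makes it annihilate $\Phi_2$. Lemma 1 in appendix \ref{app:B} then gives
\begin{equation}
\big\|O-\langle0|O|\Phi_2\rangle\,s_jb_j\big\|_*\le C\sqrt{\mathcal E_*}.
\label{eq:rule}
\end{equation}
In particular, $W^\dagger b_jW=\sqrt{Z(1+dx^2)}\,b_j+O(\sqrt{\mathcal E_*})$ in this norm. Together with Eq.~\eqref{eq:bnorm}, this proves Eq.~\eqref{eq:coh} with $\ell_{\rm coh}=c\sqrt{\nu/\mathcal E_*}$. Theorem 2 now follows from Eq.~\eqref{eq:upper}.

Theorem 1(b) also requires a lower bound on $\mathcal E_*$ with the sharp constant. We derive it and complete the proof in appendix \ref{app:C}.

\subsection{An exact relation at half filling}
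\label{sec:half}

The XXZ model of Ref.~\cite{MKKD} becomes SU(2) symmetric only at $\Omega=U$, where it is no longer valid. The resonant chain has a nonlocal SU(2) symmetry for every value of $U-\Omega$, similar to that of the spin-1 XY chain \cite{Kitazawa}.

Take a finite open chain at chemical potential $-U/2$, and let $U\to\infty$ at fixed $U-\Omega$. The state $|+\rangle$ drops out, and $|0\rangle,|2\rangle$ form a degenerate doublet. Multiply each configuration by $-1$ for every pair of sites in which a 1 lies to the left of a 2. This reverses the sign of $|12\rangle\langle21|$ in Eq.~\eqref{eq:bond}, so that the hopping no longer depends on the doublet state. The pair-breaking term still couples only to the singlet $|20\rangle-|02\rangle$, with a sign set by the number of 1's to its left.

The transformed Gibbs state is therefore rotation invariant. Equating its transverse and longitudinal correlations gives, at any temperature and for $j<k$,
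\begin{equation}
\Big\langle b_j^\dagger\,(-1)^{\sum_{j<i<k}n_i}\,b_k\Big\rangle=\tfrac12\big\langle(n_j-1)(n_k-1)\big\rangle,
\end{equation}
where $n_j=n_{1,j}+n_{2,j}$. In this limit, pairing dressed by a parity string is exactly as strong as the density-wave correlation throughout the resonance.

\section{Conclusion}
\label{sec:concl}

We have proved that a resonant Rabi coupling turns the dilute, strongly attractive Falicov-Kimball model into a coherent gas of pairs at momentum $Q$. In one dimension the result is sharp. The pairs form a Tonks-Girardeau gas up to the coupling \eqref{eq:Oc}, and no larger cluster intervenes. Their hopping reaches about $0.075t$ at arbitrarily large $U$.

Our theorems control the pair correlations over any fixed multiple of the pair spacing as $n\to0$, and over distances of order $n^{-1/2}$ in three dimensions. They do not give the limit $r\to\infty$ at fixed density, so true long-range order for $d\ge2$ remains open. We have not computed $U_0$. We also expect that the condition $U-\Omega\ge8dt$ can be lowered toward the two-body threshold $(2d-1/2)t$.

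\appendix

\section{Positivity of the resonant Hamiltonian}
\label{app:A}

\subsection{One dimension}

All operators in this subsection have finite range and commute with every $n_j^+$. A relation that holds when no site in its range is in the state $|+\rangle$ thus holds in general up to $C\sum_kn_k^+$ over that range. We may therefore work with three states per site.

Set $o_0=e$, $o_1=v$, $o_2=b$. For consecutive sites define the word $[\alpha_1\dots\alpha_m]=o_{\alpha_m}\cdots o_{\alpha_1}$, where $o_{\alpha_i}$ acts on the $i$th site. If $X$ is a combination of words of equal length and particle number, then $|X|^2=\sum_\alpha|[\alpha X]|^2=\sum_\alpha|[X\alpha]|^2$. We write $X\cdot Y=X^\dagger Y+Y^\dagger X$. All quadratic expressions are summed over translations.

Resolving the final states $\alpha,\beta$ of the two neighbors of $j$, the components of $\tilde v_j$ are, up to sign,
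\begin{equation}
[\alpha\tilde1\beta]=[\alpha1\beta]-x\delta_{\alpha1}[02\beta]+x\delta_{\beta1}[\alpha20].
\end{equation}
We define
\begin{equation}
h_{\alpha\beta}=[\alpha\tilde10\beta]-[\alpha0\tilde1\beta],\qquad
m_{\alpha\beta}=[\alpha\tilde12\beta]+[\alpha2\tilde1\beta],\qquad
S_\pm=[0201]\pm[1020].
\end{equation}
The terms of Eq.~\eqref{eq:sos} resolve as
\begin{align}
|\tilde v_j-\tilde v_{j+1}|^2&=\sum_{\alpha\beta}|h_{\alpha\beta}|^2+\sum_\alpha\big(|[\alpha\tilde11]|^2+|[1\tilde1\alpha]|^2+|[\alpha\tilde12]|^2+|[2\tilde1\alpha]|^2\big),\nonumber\\
|g_jb_j|^2&=|[120]+[021]|^2+2|[121]|^2+|[122]|^2+|[221]|^2,\nonumber\\
2|[22]|^2&=\sum_\alpha\big(|[\alpha22]|^2+|[22\alpha]|^2\big).
\end{align}
The two indefinite terms are $[12]\cdot[21]$ and $-x^2[0201]\cdot[1020]$. The first combines as
\begin{align}
&[12]\cdot[21]+\sum_\alpha\big(|[\alpha\tilde12]|^2+|[2\tilde1\alpha]|^2\big)\nonumber\\
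&\qquad=\sum_{\alpha\beta}|m_{\alpha\beta}|^2+x[121]\cdot\big([022]-[220]\big)+x^2[0221]\cdot[1220].
\end{align}
Collecting terms, we find
\begin{equation}
H_{\rm res}-(1/x-2)\sum_j|\tilde v_j|^2=F+x^2[0221]\cdot[1220]-\frac{x^2}2|S_+|^2,
\label{eq:words}
\end{equation}
with the sum of squares
\begin{align}
F={}&\sum_{\alpha\beta}\big(|h_{\alpha\beta}|^2+|m_{\alpha\beta}|^2\big)+\sum_\alpha\big(|[\alpha\tilde11]|^2+|[1\tilde1\alpha]|^2\big)+\frac{x^2}2|S_-|^2\nonumber\\
&+x\big(|[120]+[021]|^2+|[121]+[022]|^2+|[121]-[220]|^2\big)\nonumber\\
&+2x\big(|[122]|^2+|[221]|^2+|[222]|^2\big).
\end{align}
The second term of Eq.~\eqref{eq:words} is at least $-x^2(|[122]|^2+|[221]|^2)$. It uses at most a fraction $x/2$ of the last line of $F$.

To bound $S_+$ we first treat the word $T=[02020]$. Each of the following operators is a component of a different square in $F$:
\begin{align}
p_1&=[02110]+x[02200],& q_1&=[01120]-x[00220],\nonumber\\
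p_2&=[02110]-xT,& q_2&=[01120]+xT,\nonumber\\
p_3&=p_1+[01210],& q_3&=q_1+[01210],\nonumber\\
p_4&=[01210]-[02200],& q_4&=[01210]+[00220].
\end{align}
Row by row, they come from $[2\tilde11]$ and $[1\tilde12]$, from $[1\tilde10]$ and $[0\tilde11]$, from $m_{01}$ and $m_{10}$, and from $[121]-[220]$ and $[121]+[022]$. They satisfy
$2xT=\frac12(p_1+p_3-q_1-q_3)-p_2+q_2+x(p_4-q_4)$.
The Cauchy-Schwarz inequality gives
\begin{equation}
x^2|T|^2\le\frac{3+2x}4\Big[\sum_{i\le3}\big(|p_i|^2+|q_i|^2\big)+x|p_4|^2+x|q_4|^2\Big].
\label{eq:T}
\end{equation}

Next we move the single atom in $S_+$ through the pair in three steps:
\begin{equation}
[\alpha S_+\beta]=[\alpha\,m_{00}\,\beta]-[\alpha0\,h_{2\beta}]+[h_{\alpha2}\,0\beta]-x\delta_{\beta1}[\alpha T]+x\delta_{\alpha1}[T\beta].
\label{eq:S}
\end{equation}
Apply $|\sum_iX_i|^2\le(\sum_ir_i)\sum_i|X_i|^2/r_i$. Take $r_i=(3+2x)/2$ for the terms containing $T$, $r_i=2$ for $h_{22}$, and $r_i=1$ otherwise. For every $\alpha,\beta$ we have $\sum_ir_i\le6+2x$.

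After summing over $\alpha,\beta$ and inserting Eq.~\eqref{eq:T}, each square in the first two lines of $F$ occurs with at most its weight in $F$. The last term of Eq.~\eqref{eq:words} therefore uses at most a fraction $x^2(3+x)\le7/8$ of those lines. Hence Eq.~\eqref{eq:words} is at least $F/8$, in local form.

It remains to show that $F$ controls $D_j$. Write $X\equiv0$ if $X$ is a finite sum of the operators squared in $F$, each multiplied on the left by a local operator that is bounded uniformly for $x\ge x_0$. Then $|X|^2\le CF$ in local form. We proceed in four steps.
\begin{enumerate}
\item The relations above give $T\equiv[01210]\equiv S_\pm\equiv0$. Hence $[0201]\equiv[1020]\equiv0$. Using $h_{2\beta}$ and $m_{00}$, we get $[0210]\equiv[0120]\equiv0$.
\item We have $[122]\equiv[221]\equiv[222]\equiv0$ and $[121]\equiv-[022]\equiv[220]$. Thus $[\alpha121]\equiv[121\alpha]\equiv0$ for $\alpha\ne0$. With $[01210]\equiv0$ this gives $[121]\equiv0$, and then $[22]\equiv0$.
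\item Now $[112]\equiv[1\tilde12]\equiv0$. The $m_{\alpha\beta}$ give $[12]\equiv-[21]$, so $[212]\equiv-[221]\equiv0$. This covers all words $[\alpha12\beta]$, and therefore $[12]\equiv[21]\equiv0$.
\item Finally, $[\alpha\tilde11]$ and $[1\tilde1\alpha]$ give $[11]\equiv-x[20]\equiv x[02]$.
\end{enumerate}
All components of $b_j+b_{j+1}$ and of $\tilde v_j-\tilde v_{j+1}$ are thus $\equiv0$. This proves Proposition 1 for $d=1$.

\subsection{Two and three dimensions}

Fix a state. Let $V,B,Y,\tilde Y,\Gamma,G$ be the square roots of the expectation values of
\begin{equation}
\sum_j|\tilde v_j|^2,\quad\sum_{j\sim k}|b_jb_k|^2,\quad\sum_{j\sim k}|v_jb_k|^2,\quad\sum_{j\sim k}|b_k\tilde v_j|^2,\quad\sum_{j\sim k}|e_jb_k+e_kb_j|^2,\quad\sum_{j\sim k}|e_kb_jg_k|^2,
\end{equation}
respectively. The first term of Eq.~\eqref{eq:sos} equals $(1/x-z)\sum_j|\tilde v_j|^2+\frac12\sum_{j\sim k}|\tilde v_j-\tilde v_k|^2$. Keeping only final states with a pair on the bond bounds the second sum below by $\tilde Y^2$. In the last term of Eq.~\eqref{eq:sos}, both $j$ and $k$ are empty in the intermediate state. Therefore
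\begin{equation}
\langle H_{\rm res}\rangle\ge(1/x-z)V^2+xB^2+\tilde Y^2-Y^2-x^2G^2.
\label{eq:dlow}
\end{equation}

For neighbors $j,k$ let $g_{jk}=g_j-v_k$, whose norm is at most $y=\sqrt{z-1}$. Direct multiplication gives
\begin{align}
v_jb_k&=b_k\tilde v_j-xg_{jk}^\dagger b_jb_k,\nonumber\\
e_kb_j+e_jb_k&=x^{-1}(v_k\tilde v_j+v_j\tilde v_k)+g_{jk}^\dagger v_kb_j+g_{kj}^\dagger v_jb_k,\nonumber\\
e_kb_jg_k&=e_kb_j(A\tilde v)_k-x\sum_{l:\,l\sim k,\ l\ne j}g_{lk}^\dagger\big[b_j(e_kb_l+e_lb_k)-e_lb_jb_k\big].
\end{align}
It follows that
\begin{equation}
\tilde Y\le\sqrt zV,\quad Y\le\tilde Y+xyB,\quad\Gamma\le\frac{2\sqrt z}xV+2yY,\quad G\le z^{3/2}V+xy^3(\Gamma+B).
\label{eq:chain}
\end{equation}
In terms of $V'=V/\sqrt x$ and $B'=\sqrt xB$, Eq.~\eqref{eq:dlow} becomes
\begin{align}
\langle H_{\rm res}\rangle\ge{}&(1-zx)V'^2+(1-xy^2)B'^2-2xy\sqrt z\,V'B'\nonumber\\
&-x^3\Big[\sqrt z\,(z+2y^3+2xy^4)V'+y^3(1+2xy^2)B'\Big]^2 .
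\end{align}
Every subtracted term increases with $x$, so it suffices to take $x=1/(4z)$. For both $z=4$ and $z=6$ the right side is then at least
\begin{equation}
0.75V'^2+0.79B'^2-0.46V'B'-(0.64V'+0.14B')^2\ge\tfrac16\big(V'^2+B'^2\big).
\end{equation}
By Eq.~\eqref{eq:chain}, $\sum_j\langle D_j\rangle\le C(V^2+B^2+\langle N_+\rangle)$. This completes the proof of Proposition 1.

\section{Stability at finite attraction}
\label{app:B}

We set $t=1$. Constants may depend on $R$, but not on $U$. An operator is quasilocal of size $\eta$ if it is a sum of terms $O_X$ on connected sets $X$ containing a given site, with $\sum_X\|O_X\|e^{\kappa|X|}\le C\eta$ for a fixed $\kappa>0$. A lattice sum of such operators is also said to have size $\eta$.

We use the standard commutator estimate for these norms (see, e.g., Ref.~\cite{Abanin}). If $S$ and $O$ have sizes $\sigma$ and $\eta$, the $m$-fold commutator of $S$ with $O$ has size $m!(C\sigma)^m\eta$, with $\kappa$ halved.

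The corrections to $H_{\rm res}$ are of order $1/U$ per atom, which is much larger than the kinetic energy as $n\to0$. We must therefore bound them relative to $D_j$.

\begin{lemma}
Let $O$ be supported in a cube $I$ of side $r$ and annihilate the vacuum, $\Phi_1$, and $\Phi_2$. Let $I'$ be $I$ enlarged by one layer. Then $|O|^2\le Cr^p\|O\|^2\sum_{j\in I'}D_j$ for a fixed power $p$. If $O$ is Hermitian, also $\pm O\le Cr^p\|O\|\sum_{j\in I'}D_j$.
\end{lemma}

\emph{Proof.} Given $\psi$, let $\approx$ denote equality up to a vector of norm at most a polynomial in $r$ times $(\sum_{j\in I'}\langle\psi|D_j|\psi\rangle)^{1/2}$. The vectors $\tilde v_k\psi$, $k\in I'$, are all $\approx$ one another, and the $k$th of them has site $k$ empty. Hence $\tilde v_k\psi\approx\varphi_1$ for a vector $\varphi_1$ that is empty on $I'$. Likewise $s_kb_k\psi\approx\varphi_2$, with $\varphi_2$ empty on $I'$.

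Let $\hat\Phi_m^\dagger$ create the part of $\Phi_m$ inside $I'$, and put $\psi'=\psi-\hat\Phi_1^\dagger\varphi_1-\hat\Phi_2^\dagger\varphi_2$. For $k\in I$ we have $\tilde v_k\psi'\approx b_k\psi'\approx n_k^+\psi'\approx0$, and so $v_k\psi'\approx0$. Thus $\psi'\approx e_I\psi'$. Since $O$ annihilates $e_I\psi'$ and both $\hat\Phi_m^\dagger\varphi_m$, the first claim follows. For the second, apply the first to the projector onto the range of $O$. $\square$

We now prove Proposition 2 in three steps.

\emph{Step 1: eliminating transitions to $|+\rangle$.} Let $T_m$ be the part of $T_+$ that changes $N_+$ by $m$. Conjugate Eq.~\eqref{eq:split} with the exponential of $\sum_{m\ne0}T_m/(m\Omega)$. The result is
\begin{equation}
K_0=\tfrac12H_{\rm res}+\big(\Omega+\tfrac1{2x}\big)N_++T_0
\end{equation}
plus a remainder of size $1/U$. The operator $K_0$ conserves $N_+$. The term $T_0$ only moves a $+$ atom, so $\pm T_0\le CN_+$ bond by bond.

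\emph{Step 2: restoring the eigenvectors.} We have $K_0\Phi_1=\Delta_0\Phi_1$ with $\Delta_0=(1/x-z)/2$. The only other one-particle state of zero momentum lies higher by about $\Omega$. An on-site rotation between $|1\rangle$ and $|+\rangle$, through an angle $O(U^{-2})$, thus makes $\Phi_1$ an exact eigenvector. It changes the Hamiltonian by size $1/U$.

For two particles at momentum $Q$, the kinetic energies of two atoms in state $|1\rangle$ cancel. On $N_+=0$, the operator $K_0$ therefore equals $1/x$, apart from a $2\times2$ block with eigenvalues $0$ and $1/x+dx$. Its zero mode is $\Phi_2$. On $N_+\ge1$ it is $\Omega N_++O(1)$, with finite range. The reduced resolvent is thus bounded, also with an exponential weight in the relative coordinate.

Analytic perturbation theory now gives an isolated pair band near $Q$. At $Q$ it has the real eigenvector $\Phi_2+\sum_js_j\theta_j^\dagger|0\rangle$, where the correction is orthogonal to $\Phi_2$. We write $\theta_j$ in terms of $b$, $v$, and $|0\rangle\langle+|$. It has size $1/U$, and its part containing $|+\rangle$ has size $U^{-2}$.

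The generator $\sum_j(\theta_j^\dagger\phi_j-{\rm H.c.})$ vanishes on one-particle states and rotates $\Phi_2$ toward this eigenvector. A bounded multiple of it completes the rotation. Its commutator with $K_0$, including $\Omega N_+$, has size $1/U$. With $W$ the product of the three transformations,
\begin{equation}
K=K_0+(\Delta-\Delta_0)\sum_j|\tilde v_j|^2+\mathcal V,\qquad\Delta-\Delta_0=O(1/U).
\label{eq:KV}
\end{equation}
Here $\mathcal V=\sum_j\mathcal V_j$ is real, Hermitian, number conserving, and of size $1/U$. Its local terms annihilate the vacuum. Because $\sum_j|\tilde v_j|^2$ fixes $\Phi_1$ and annihilates $\Phi_2$, we have $\mathcal V\Phi_1=\mathcal V\Phi_2=0$.

\emph{Step 3: making each term annihilate $\Phi_1$ and $\Phi_2$.} Rearrangements of this kind are known for parent Hamiltonians of the W state \cite{Gioia}. Let $o=v_j$ for $m=1$ and $o=s_jb_j$ for $m=2$. For a real, exponentially localized $m$-particle vector $\chi=\hat\chi^\dagger|0\rangle$, define
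\begin{equation}
J_j(\chi)=\hat\chi^\dagger o+o^\dagger\hat\chi-\langle\chi|\Phi_m\rangle\,o^\dagger o .
\end{equation}
This operator is Hermitian and satisfies $J_j(\chi)\Phi_m=\chi$. It vanishes on states with fewer than $m$ particles.

The vectors $\mathcal V_j\Phi_m$ are exponentially localized. They are translates of one another, with the sign $s_j$ if $m=2$, and they sum to zero. On each translation orbit of configurations they are thus described by an exponentially decaying function on $\mathbb Z^d$ with zero sum. Such a function is the lattice divergence of an exponentially decaying field. Hence $\mathcal V_j\Phi_m=\sum_i(\chi_{j+\hat\imath,i}-\chi_{j,i})$, where $\hat\imath$ is the $i$th unit vector and the $\chi_{j,i}$ are again localized translates.

Subtract the divergence of $J_j(\chi_{j,i})$ from $\mathcal V_j$, first for $m=1$ and then for $m=2$. This leaves $\mathcal V$ unchanged and makes each $\mathcal V_j$ annihilate both states.

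Next truncate $\mathcal V_j$ at radius $r$. Correct the truncated operator $O$ by subtracting $J_j(O\Phi_m)$, again for $m=1$ and then $m=2$. These corrections are exponentially small in $r$ and enlarge the radius by at most two. The differences between successive $r$ express $\mathcal V_j$ as a sum of strictly local Hermitian terms of norm at most $Ce^{-cr}/U$, and Lemma 1 applies to each of them. Therefore
\begin{equation}
\pm\mathcal V\le\frac CU\sum_jD_j
\end{equation}
in local form.

For large $U$, Eq.~\eqref{eq:KV} and Proposition 1 now give Eq.~\eqref{eq:K}, uniformly up to $\Omega=\Omega_c$. The upper bound on $K$ follows by applying Lemma 1 to the remaining terms of Eq.~\eqref{eq:sos}. This proves Proposition 2.

\section{Derivation of the Tonks-Girardeau limit}
\label{app:C}

Here $d=1$ and $\Omega<\Omega_c$, so $\mathcal E_*=O(\nu^3)$. Errors in operator equations refer to the norm $\|\cdot\|_*$.

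\subsection{A length scale with few collisions}

Let $\Pi_r=(1-e_{-r})e_{-r+1}\cdots e_0$ and $u_r=\|\Pi_rb_0\|_*$. Then $u_0=0$, and translation invariance gives $u_{r+1}=\|\Pi_rb_1\|_*$. Hence $|u_{r+1}-u_r|\le\|\Pi_r(b_0+b_1)\|_*$. The projectors $\Pi_r$ are orthogonal, so the discrete Hardy inequality yields
\begin{equation}
\sum_{r\ge1}u_r^2/r^2\le4\|b_0+b_1\|_*^2\le C\nu^3 .
\end{equation}
The same holds to the right of site 0. Consequently, the sum of $\ell^{-2}\|(1-e_{[-4\ell,4\ell]})b_0\|_*^2$ over all powers of two $\ell$ is at most $C\nu^3$. The number of such $\ell$ between $\nu^{-1/4}$ and $\nu^{-1/2}$ diverges. We can therefore choose one of them with
\begin{equation}
\|(1-e_{[-4\ell,4\ell]})b_0\|_*=o(\ell\nu^{3/2}).
\label{eq:iso}
\end{equation}
Note that $\ell\to\infty$ and $\ell\nu\to0$. Divide the chain into blocks $I_m$ of length $\ell$, and set $\beta_m=\sum_{j\in I_m}s_jb_j$.

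\subsection{Sharp lower bound on the energy}

By the local form of Eq.~\eqref{eq:K}, $K=\sum_jK_j$, where each $K_j$ is a sum of nonnegative local terms that annihilate the vacuum and $\Phi_2$. Expand the pair eigenvector of $K$ at momentum $\pi+q$ as $\Phi_2+iq\Phi'+O(q^2)$. The vector $\Phi'$ grows linearly with position and satisfies $K\Phi'=0$. Translating it one site to the left and changing its sign gives $\Phi'+\Phi_2$. Comparing the energy per site at order $q^2$ shows that
\begin{equation}
\tau\equiv\langle\Phi'|K_j|\Phi'\rangle=(1+x^2)\,t_{\rm p}.
\end{equation}

The vectors $K_j\Phi'$ are localized, signed translates of one another, with zero sum. As in appendix \ref{app:B}, we can write $K_j\Phi'=\chi_{j+1}-\chi_j$. Taking the overlap with $\Phi'$ gives $\langle\Phi_2|\chi_j\rangle=\tau$. The average $\bar K=\ell^{-2}\sum_{i\in I_0}\sum_{j=i}^{i+\ell-1}K_j$ therefore obeys
\begin{equation}
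\langle\bar K\rangle_*=\mathcal E_*,\qquad\langle\Phi'|\bar K|\Phi'\rangle=\tau,\qquad\bar K\Phi'=\ell^{-2}\sum_{i\in I_0}(\chi_{i+\ell}-\chi_i).
\end{equation}

Let $\Lambda=I_{-1}\cup\dots\cup I_2$. Form $\bar K_\Lambda$ by dropping from $\bar K$ its nonnegative terms of range larger than $\ell/2$, and let $\Phi'_\Lambda$ be the restriction of $\Phi'$ to $\Lambda$. On the Fock space of $\Lambda$, the Cauchy-Schwarz inequality gives
\begin{equation}
\bar K_\Lambda\ge\frac{|X|^2}{\langle\Phi'_\Lambda|\bar K_\Lambda|\Phi'_\Lambda\rangle},\qquad X=|0_\Lambda\rangle\langle\Phi'_\Lambda|\bar K_\Lambda .
\end{equation}
The denominator is $\tau+O(e^{-c\ell})$. The vector $\bar K_\Lambda\Phi'_\Lambda-\bar K\Phi'$ is exponentially small and orthogonal to $\Phi_2$. By Eq.~\eqref{eq:rule}, it contributes $O(e^{-c\ell}\nu^{3/2})$ to $X$. The same equation gives $\hat\chi_j=\tau s_jb_j+O(\nu^{3/2})$. Thus
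\begin{equation}
X=\tau\ell^{-2}e_\Lambda(\beta_1-\beta_0)+O(\nu^{3/2}/\ell).
\end{equation}
By Eq.~\eqref{eq:iso}, removing $e_\Lambda$ costs $o(\nu^{3/2})$. We conclude that
\begin{equation}
\mathcal E_*\ge\tau\ell^{-4}\|\beta_1-\beta_0\|_*^2-o(\nu^3).
\label{eq:sharp}
\end{equation}

\subsection{Mapping to hard-core bosons}

Let $\Phi_{I_m}$ be the normalized part of $\Phi_2$ inside $I_m$. Before normalization its squared norm is $\ell'=\ell+(\ell-1)x^2$. Define $B_m=|0_{I_m}\rangle\langle\Phi_{I_m}|$. Equation~\eqref{eq:rule} gives $v_{j+1}v_j=-xb_j+O(\nu^{3/2})$. Combining this with Eqs.~\eqref{eq:bnorm} and \eqref{eq:iso}, we obtain
\begin{equation}
B_m=\frac{\sqrt{\ell'}}{\ell}\beta_m+o\big((\ell\nu)^{3/2}\big)=\sqrt{\ell'}\,s_jb_j+O\big((\ell\nu)^{3/2}\big),\qquad j\in I_m .
\label{eq:B}
\end{equation}

Apply to each block the quantum channel that keeps the span of the vacuum and $\Phi_{I_m}$ and sends its orthogonal complement to the vacuum. The result is a translation-invariant state of hard-core bosons. Its one-body density matrix is $\langle B_m^\dagger B_{m'}\rangle_*$, and its density is $\varrho=\ell\nu[1+o(1)]$.

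Let $0\le f(k)\le1$ be the momentum distribution of its Jordan-Wigner fermions. Equations~\eqref{eq:sharp} and \eqref{eq:B} give
\begin{equation}
\mathcal E_*\ge\frac{t_{\rm p}}{\ell^3}\int_k2(1-\cos k)f(k)-o(\nu^3)\ge\frac{\pi^2}3t_{\rm p}\nu^3-o(\nu^3),
\end{equation}
since the integral is minimized by the Fermi sea. Together with Eq.~\eqref{eq:upper}, this proves Eq.~\eqref{eq:eos}. Because the minimum is asymptotically attained, $f(\varrho p)$ converges in $L^1$ to the indicator function of $|p|\le\pi$.

Embed the block lattice in the line, using step functions of width $\varrho$. Every weak limit of the fermionic states has the Fermi projection as its two-point function, and is therefore the Fermi sea. On a bounded interval the one-body density matrices converge weakly and their traces converge, so they converge in trace norm. The mean occupation outside a suitable finite set of modes is then uniformly small. It follows that the many-body states on that interval converge in trace norm, along with their mean particle numbers.

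The Bose-Fermi map \cite{Girardeau} is the same number-conserving unitary on the lattice and on the line. Hence $\varrho^{-1}\langle B_0^\dagger B_m\rangle_*$, as a function of $X=\varrho m$, converges weakly to $\rho_{\rm TG}(X)$. These functions are equicontinuous because $\|B_0-B_m\|_*\le C|m|\varrho^{3/2}$, so the convergence is locally uniform. Equation~\eqref{eq:B} and the expression for $W^\dagger b_jW$ below Eq.~\eqref{eq:rule} turn this statement into Eq.~\eqref{eq:PTG}. This completes the proof of Theorem 1.

\end{document}
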